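# Rankers and Short Products in Transformation Monoids

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the membership problem for transformation monoids and the intersection problem for deterministic automata in the varieties $\mathbf{DA}$, $\mathbf{DO}$, and $\mathbf{DS}$. We show that the state reached by an $n$-state $\mathbf{DA}$-automaton is fixed by at most $n-1$ ranker positions of the input: any of the other letters may be deleted. Consequently, every element of a transformation monoid in $\mathbf{DA}$ on $n$ points is a product of at most $n(n-1)$ generators, and membership is in NP. This answers a question of Beaudry, McKenzie, and Thérien from 1992 and completes their classification for aperiodic monoids. With straight-line programs in place of words, the NP bound extends to $\mathbf{DO}$. For $\mathbf{DS}$ we prove that both problems are PSPACE-complete, and so is the intersection problem for monoids given by multiplication tables. Unless $\mathrm{NP}=\mathrm{PSPACE}$, this refutes a conjecture of Fleischer and Kufleitner.

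## 1 Introduction

We study the problem of deciding whether a given map on a finite set is a composition of other given maps. Kozen showed that this *membership problem* is PSPACE-complete, and so is the problem whether a list of deterministic automata accepts a common word [9]. For permutation groups, membership is in NC [2]. Beaudry, McKenzie, and Thérien examined the opposite case of aperiodic monoids [4]. They identified the varieties with a polynomial-time algorithm, proved NP-hardness for all others, and proved PSPACE-completeness outside the variety $\mathbf{DA}$. They also placed the problem in NP for idempotent and for $\mathcal R$-trivial monoids, and they asked whether it is in NP for all of $\mathbf{DA}$.

This question is revisited in [17] and [7]. It has been open even for $\mathcal L$-trivial monoids [6], and the account of the classification in [8] still lists the class for which only NP-hardness is known. The closest result is due to Fleischer and Kufleitner [7]. They proved that the intersection problem is in NP for the larger variety $\mathbf{DO}$, provided that the languages are given by multiplication tables, and they conjectured the same for the still larger variety $\mathbf{DS}$. Their bound does not settle the question for automata or transformations, whose monoids can be exponentially large. The recent NP bounds of Stober, Thumm, and Weiß [15] concern varieties with straight-line programs of polylogarithmic size, and $\mathbf{DA}$ is not among these.

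Our approach has a parallel in logic. The variety $\mathbf{DA}$ corresponds to two-variable first-order logic $\mathrm{FO}^2$ [18] and to unambiguous polynomials [13]. It can also be described by *rankers* [14, 19], which locate a position of a word by jumping to next and previous occurrences of letters. Dartois, Kufleitner, and Lauser [5] pass from unambiguous polynomials to rankers by cutting a word at a uniquely determined first or last occurrence and treating the two intervals separately. In their negation-free descriptions of monomials, the only condition on an interval that is not cut further is that certain letters are absent. Such a condition survives the deletion of letters. We therefore obtain short words if we can get by with few cuts.

The main step is to read the cuts off the automaton. We find a cut such that the two sides are handled by two smaller automata which *together* have no more states than the original one. Let $n$ be the number of states. We prove the following.

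- An automaton has its transition monoid in $\mathbf{DA}$ if and only if its languages are disjoint unions of unambiguous monomials of degree at most $n-1$, if and only if the outcome of each run is fixed by at most $n-1$ ranker positions (Theorem 1).
- Membership and intersection are in NP for $\mathbf{DA}$. For every variety of aperiodic monoids, membership is in P, NP-complete, or PSPACE-complete (Theorem 2).
- Membership and intersection are in NP for $\mathbf{DO}$ (Theorem 3).
- Both problems are PSPACE-complete for $\mathbf{DS}$, even if all subgroups are abelian. The same holds for intersection with multiplication tables as input (Theorem 4).

The upper bounds use induction along minimal congruences. For monoids, this kind of induction is a familiar tool in the study of unambiguous products, see Pin, Straubing, and Thérien [12]. For automata, a precursor is the merging of states by which Perles, Rabin, and Shamir show that a definite automaton with $n$ states is $(n-1)$-definite [11]. What is new is the splitting with its count of states (Proposition 1). For $\mathbf{DO}$ we combine it with the plan of [6, 7], which is to keep few positions and to compress the rest by methods for groups.

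## 2 Preliminaries

All words, monoids, and automata are finite. We let $\Gamma$ be a finite alphabet, possibly empty. We write $\varepsilon$ for the empty word and $\mathrm{alph}(w)$ for the set of letters of $w$. If $X$ is a set of positions of $w$, then an *$X$-subword* of $w$ is a word obtained by deleting any set of positions outside $X$.

A *monomial* of *degree* $m$ is a language $A_0^*a_1A_1^*\cdots a_mA_m^*$ with $a_i\in\Gamma$ and $A_i\subseteq\Gamma$. We call it *unambiguous* if each of its words can be written as $w_0a_1w_1\cdots a_mw_m$ with $w_i\in A_i^*$ in only one way. The positions of $a_1,\dots,a_m$ are then the *markers* of the word. Deleting positions other than markers does not lead out of the monomial.

### 2.1 Varieties of Monoids

A *variety* is a class of monoids closed under submonoids, quotients, and finite direct products. We write $x^\omega$ for the idempotent power of $x$. An element $x$ of a monoid $M$ is a *factor* of $e$ if $e\in MxM$, and $M_e$ is the set of factors of $e$. We use three varieties.

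- $M\in\mathbf{DS}$ if $(exe)^\omega=e$ for all idempotents $e$ and all $x\in M_e$.
- $M\in\mathbf{DO}$ if $M\in\mathbf{DS}$ and $efe=e$ for all idempotents $e,f$ which are factors of each other.
- $M\in\mathbf{DA}$ if $exe=e$ for all idempotents $e$ and all $x\in M_e$.

We have $\mathbf{DA}\subseteq\mathbf{DO}\subseteq\mathbf{DS}$. The members of $\mathbf{DA}$ are the members of $\mathbf{DS}$ which are *aperiodic*, that is, which have only trivial subgroups. If $M\in\mathbf{DS}$ and $e$ is idempotent, then $M_e$ is a submonoid. For these facts see [1, 7]. We denote the group of units of $eMe$ by $G_e$. The next lemma is standard, and we include its short proof.

**Lemma 1** *If $M\in\mathbf{DO}$ and $e\in M$ is idempotent, then $x\mapsto exe$ is a morphism from $M_e$ to $G_e$.*

*Proof:* Let $x,y\in M_e$. The elements $g=exe$ and $h=eye$ lie in $G_e$ because $M\in\mathbf{DS}$. Put $f=g^{-1}x$ and $f'=yh^{-1}$. Then
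$$fe=e,\qquad ef=f,\qquad ef'=e,\qquad f'e=f'.$$
Hence $e,f,f'$ are idempotents which are factors of each other, and so $ff'f=f$. Multiplying by $e$ on the right gives $ff'=e$. Thus $g^{-1}xyh^{-1}=e$, that is, $exye=gh$. □

### 2.2 Automata and Decision Problems

An *automaton* over $\Gamma$ is a non-empty set $Q$ with a right action $(q,w)\mapsto q\cdot w$ of $\Gamma^*$. Its *transition monoid* $M(Q)$ consists of the maps induced by words. We set
$$L_Q(p,q)=\{w\in\Gamma^*\mid p\cdot w=q\}.$$
A *DFA* is an automaton with an initial state and a set of final states. In a *permutation automaton*, every letter acts bijectively. A *component* is a class of mutually reachable states; it may be a single state without a loop.

If a non-empty set $E\subseteq Q$ is closed under the letters of $B\subseteq\Gamma$, then it is an automaton over $B$, which we denote by $E_B$. A *congruence* is an equivalence relation $\theta$ on the states which is preserved by all letters. We write $[p]$ for the class of $p$ and $Q/\theta$ for the quotient automaton. A *divisor* of $Q$ is an automaton isomorphic to a quotient of some $E_B$. A divisor of a divisor of $Q$ is a divisor of $Q$. A variety containing $M(Q)$ also contains the transition monoids of all divisors of $Q$ and that of the pair automaton $Q\times Q$.

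**Example 1** Let $n\geq2$, $Q=\{0,\dots,n-1\}$, and $\Gamma=\{a,b,c\}$, with
$$q\cdot a=\min\{q+1,n-1\},\qquad q\cdot b=0,\qquad q\cdot c=q.$$
Every idempotent is either constant or the identity, and the identity has no other factor. Hence $M(Q)\in\mathbf{DA}$. The language $L_Q(0,n-1)=\Gamma^*(ac^*)^{n-1}$ is an unambiguous monomial of degree $n-1$. It is not a union of monomials of smaller degree, since it has no word of length less than $n-1$. ◊

For a variety $\mathbf V$ we consider the following problems, with names as in [7].

- $\mathrm{Memb}(\mathbf V)$: given an automaton $Q$ with $M(Q)\in\mathbf V$ and a map $f\colon Q\to Q$, is $f\in M(Q)$?
- $\mathrm{DfaIsect}(\mathbf V)$: given DFAs with transition monoids in $\mathbf V$, do they accept a common word?
- $\mathrm{MonIsect}(\mathbf V)$: given monoids $M_i\in\mathbf V$ by multiplication tables, morphisms $h_i\colon\Gamma^*\to M_i$, and sets $P_i\subseteq M_i$, is $\bigcap_i h_i^{-1}(P_i)$ non-empty?

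The alphabet is part of the input, and membership of the monoids in $\mathbf V$ is a promise. Hardness refers to polynomial-time many-one reductions. All three problems are in PSPACE, and the last two are NP-hard for every non-trivial variety [7, 9].

Let $\mathbf R_1\vee\mathbf L_1$ be the join of the varieties defined by $xyx=xy$ and by $xyx=yx$. We use the following results of [4] for a variety $\mathbf V$ of aperiodic monoids. The problem $\mathrm{Memb}(\mathbf V)$ is in P if $\mathbf V\subseteq\mathbf R_1\vee\mathbf L_1$, and it is NP-hard otherwise. It is PSPACE-complete if $\mathbf V\not\subseteq\mathbf{DA}$.

## 3 Rankers and Unambiguous Cuts

This section provides the tools for both upper bounds. We first recall how markers are reached by rankers. We then split an automaton along a minimal congruence and derive a unique cut of the input word.

### 3.1 Rankers

A *ranker* is a non-empty sequence of instructions $\mathsf X_a$ and $\mathsf Y_a$ with $a\in\Gamma$, executed from left to right. The instruction $\mathsf X_a$ moves to the nearest $a$ strictly to the right, and $\mathsf Y_a$ moves to the nearest $a$ strictly to the left. Execution starts before the word if the first instruction is some $\mathsf X_a$, and after the word otherwise. If all moves of $r$ are possible on $w$, then $r$ is *defined* on $w$, and $r(w)$ is the final position.

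The following lemma is the cutting argument of [5, Lemma 5], together with a count of the instructions.

**Lemma 2** *Let $P=A_0^*a_1A_1^*\cdots a_mA_m^*$ be unambiguous and let $w\in P$. Every marker of $w$ equals $r(w)$ for some ranker $r$ of length at most $m$.*

*Proof:* We use induction on $m$. For $m=0$ there are no markers. Let $m\geq1$. Some $a_i$ is missing from $A_0$ or from $A_m$, since otherwise $(a_1\cdots a_m)^2$ has two factorizations. By symmetry, assume $a_i\notin A_0$. Write $w=ua_iv$, where the displayed letter is at position $x=\mathsf X_{a_i}(w)$.

Either $x$ is a marker, or it lies in the part of $w$ belonging to $A_j^*$ for some $1\leq j<i$. Cutting $P$ at this marker, or inside $A_j^*$, gives monomials $P'\ni u$ and $P''\ni v$ of degree less than $m$ with $P'a_iP''\subseteq P$. Both are unambiguous, because two factorizations in one of them would extend to two factorizations in $P$.

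The markers of $w$ other than $x$ are those of $u$ and $v$. By induction, they are reached within $u$ and $v$ by rankers of length less than $m$. A ranker for $u$ which starts on the left reaches the same position on $w$, and so does a ranker for $v$ which starts on the right. The remaining rankers do so after we put $\mathsf X_{a_i}$ in front of them. □

### 3.2 Components

The *alphabet of a component* $C$ is the set of letters $a$ such that $p\cdot a\in C$ for at least one $p\in C$.

**Lemma 3** *Let $M(Q)\in\mathbf{DO}$ and let $C$ be a component with alphabet $B$.*

1. *The set $C$ is closed under $B$.*
2. *The relation $\rho=\{(p,q)\in C\times C\mid p\cdot v=q\cdot v\text{ for some }v\in B^*\}$ is a congruence of $C_B$, and $C_B/\rho$ is a permutation automaton.*
3. *If $M(Q)\in\mathbf{DA}$, then $\rho=C\times C$.*

*Proof:* Fix $s\in C$ and a closed path at $s$ which uses every transition inside $C$. Its label has alphabet $B$. Some power of this label induces an idempotent $e$, and $s\cdot e=s$. In this proof we identify words with the maps they induce. All letters of $B$ are factors of $e$, so all words over $B$ lie in $M(Q)_e$. Every state of $C$ has the form $s\cdot x$ with $x\in B^*$.

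For each $x\in B^*$ we have $s\cdot(exe)^\omega=s\cdot e=s$. Hence $s$ is reachable from $s\cdot ex=s\cdot x$, and $s\cdot x\in C$. This proves 1.

Let $p=s\cdot x$ with $x\in B^*$, and let $v\in B^*$. By Lemma 1,
$$p\cdot ve=s\cdot exve=s\cdot(exe)(eve)=(p\cdot e)\cdot(eve).$$
The element $eve\in G_e$ permutes $Q\cdot e$. For all $p,q\in C$ and $v\in B^*$, we conclude that
$$p\cdot ve=q\cdot ve\quad\text{iff}\quad p\cdot e=q\cdot e.\tag{1}$$
Since $e$ is induced by a word over $B$, it follows that $(p,q)\in\rho$ if and only if $p\cdot e=q\cdot e$. In particular, $\rho$ is an equivalence relation. Now (1) says that $(p\cdot v,q\cdot v)\in\rho$ if and only if $(p,q)\in\rho$. This proves 2.

If $M(Q)\in\mathbf{DA}$, then $p\cdot e=s\cdot exe=s$ for every $p=s\cdot x$ with $x\in B^*$. This proves 3. □

### 3.3 Splitting an Automaton

A congruence is *minimal* if it is minimal under inclusion among the congruences other than the identity. Every automaton with at least two states has one.

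**Proposition 1** *Let $M(Q)\in\mathbf{DO}$, let $\theta$ be a minimal congruence of $Q$, and let $N$ be the union of the $\theta$-classes with more than one element. There is a set $B\subseteq\Gamma$ such that $N$ is closed under $B$, every letter outside $B$ is constant on each $\theta$-class, and one of the following holds.*

*(A) The set $N$ is the disjoint union of two non-empty sets $E_1,E_2$, both closed under $B$, and*
$$|Q/\theta|+|E_i|\leq|Q|\qquad\text{for } i=1,2.$$

*(B) There is a congruence $\rho$ of $N_B$ such that $N_B/\rho$ is a permutation automaton and $\theta\cap\rho$ is the identity on $N$. Moreover,*
$$|Q/\theta|+|N/\theta|\leq|Q|.$$

*If $M(Q)\in\mathbf{DA}$, then (A) holds.*

*Proof:* Both $\theta$ and the diagonal $\Delta$ are subsets of $Q\times Q$ closed under all letters. Hence the non-empty set $\theta\setminus\Delta$ is a union of components of $Q\times Q$. Among these, choose a component $D$ from which no other one is reachable. Let $B$ be the alphabet of $D$.

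By Lemma 3 applied to $Q\times Q$, the letters of $B$ map $D$ into $D$. A letter outside $B$ maps $D$ into $\theta\setminus D$, and thus into $\Delta$ by the choice of $D$. Therefore the equivalence relation generated by $D$ is a congruence. It is contained in $\theta$ and differs from $\Delta$, so it equals $\theta$. A letter outside $B$ merges every pair in $D$, and hence it is constant on each $\theta$-class.

Let $E_1$ and $E_2$ be the two projections of $D$. Since $D$ generates $\theta$, we have $N=E_1\cup E_2$, and every $\theta$-class in $N$ meets both $E_1$ and $E_2$. Like $D$, each $E_i$ is closed under $B$ and strongly connected by words over $B$. Thus $E_1$ and $E_2$ are components of $Q_B$, and they are either disjoint or equal.

Suppose they are disjoint. There are at most $\min\{|E_1|,|E_2|\}$ classes in $N$, so
$$|Q/\theta|\leq|Q|-|E_1|-|E_2|+\min\{|E_1|,|E_2|\}=|Q|-\max\{|E_1|,|E_2|\}.$$
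This is (A).

Suppose they are equal. Then $N$ is a component of $Q_B$ with alphabet $B$. Let $\rho$ be its congruence from Lemma 3. Words over $B$ keep $D$ away from the diagonal, so $D\cap\rho=\emptyset$. By the third part of Lemma 3, this case cannot occur if $M(Q)\in\mathbf{DA}$.

Consider the equivalence relation $\theta'=(\theta\cap\rho)\cup\Delta$ on $Q$. The letters of $B$ preserve it, and the other letters map it into $\Delta$. It is therefore a congruence of $Q$. It is contained in $\theta$ and does not contain $D$, so $\theta'=\Delta$ by minimality. Finally, every class in $N$ has at least two elements, and hence
$$|Q/\theta|+|N/\theta|=|Q|-|N|+2\,|N/\theta|\leq|Q|.$$
This is (B). □

**Example 2** In Example 1, the congruence which identifies only $n-2$ and $n-1$ is minimal. We obtain $B=\{c\}$, $E_1=\{n-2\}$, and $E_2=\{n-1\}$. The quotient is the automaton of the same form with $n-1$ states. ◊

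The next lemma cuts a word at the last step whose exact result is known from the quotient. Before the cut it suffices to follow $Q/\theta$, and after the cut the run stays in $N_B$.

**Lemma 4** *Let $\theta$, $N$, and $B$ be as in Proposition 1, and suppose $p\cdot w\in N$. Exactly one of the following holds.*

1. *We have $p\in N$ and $w\in B^*$.*
2. *There is a factorization $w=uav$ with $a\in\Gamma$, $p\cdot ua\in N$, and $v\in B^*$, such that $a\notin B$ or $p\cdot u\notin N$.*

*In the second case the factorization is unique, and $[p\cdot u']=[p\cdot u]$ implies $p\cdot u'a=p\cdot ua$ for every word $u'$.*

*Proof:* Consider the run on $w$ from $p$. Call a position *exact* if its letter is outside $B$ or if it is read in a state outside $N$. Recall that $N$ is closed under $B$ and that the run ends in $N$. Hence 1 holds if and only if there is no exact position. Likewise, a factorization is as in 2 if and only if the displayed letter is at the last exact position. This gives the alternative and the uniqueness.

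For the final claim, either $a\notin B$ and $a$ is constant on $[p\cdot u]$, or $p\cdot u\notin N$ and $[p\cdot u]$ has only one element. □

## 4 The Variety $\mathbf{DA}$

We now characterize $\mathbf{DA}$ by bounds which depend only on the number of states. The sizes of the alphabet and of the transition monoid play no role.

**Theorem 1** *For an automaton $Q$ with $n$ states, the following conditions are equivalent.*

1. *$M(Q)\in\mathbf{DA}$.*
2. *Every language $L_Q(p,q)$ is a finite disjoint union of unambiguous monomials of degree at most $n-1$.*
3. *For every state $p$ and word $w$ there is a set $X$ of at most $n-1$ positions of $w$, each reached by a ranker of length at most $n-1$, such that $p\cdot w'=p\cdot w$ for all $X$-subwords $w'$ of $w$.*
4. *For every word $w$ there is a set $X$ of at most $n(n-1)$ positions such that all $X$-subwords of $w$ induce the same map on $Q$.*

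This closes the gap in the classification of [4].

**Theorem 2** *The problems $\mathrm{Memb}(\mathbf{DA})$ and $\mathrm{DfaIsect}(\mathbf{DA})$ are in* NP. *For a variety $\mathbf V$ of aperiodic monoids, $\mathrm{Memb}(\mathbf V)$ is*

1. *in* P *if $\mathbf V\subseteq\mathbf R_1\vee\mathbf L_1$,*
2. NP*-complete if $\mathbf V\subseteq\mathbf{DA}$ and $\mathbf V\not\subseteq\mathbf R_1\vee\mathbf L_1$,*
3. PSPACE*-complete if $\mathbf V\not\subseteq\mathbf{DA}$.*

**Lemma 5** *If $M(Q)\in\mathbf{DA}$, then every $L_Q(p,q)$ is a finite disjoint union of unambiguous monomials of degree less than $|Q|$.*

*Proof:* We use induction on $n=|Q|$, for all alphabets at once. For $n=1$ the language is $\Gamma^*$. Let $n\geq2$, and take $\theta,N,B,E_1,E_2$ from case (A) of Proposition 1. If $q\notin N$, then $L_Q(p,q)=L_{Q/\theta}([p],[q])$, and the induction hypothesis applies.

Otherwise let $E\in\{E_1,E_2\}$ contain $q$. Consider the pairs $(K,a)$ of a $\theta$-class and a letter such that $a\notin B$ or $K\cap N=\emptyset$. For such a pair, $a$ maps $K$ to a single state, which we denote by $K\cdot a$. Let $T$ be the set of these pairs with $K\cdot a\in E$. Put $L_0=L_{E_B}(p,q)$ if $p\in E$, and $L_0=\emptyset$ otherwise. We claim that
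$$L_Q(p,q)=L_0\;\cup\bigcup_{(K,a)\in T}L_{Q/\theta}([p],K)\;a\;L_{E_B}(K\cdot a,\,q).\tag{2}$$

The inclusion from right to left follows from the definitions. The other inclusion follows from Lemma 4, because a state of $N$ which leads to $q$ by a word over $B$ must lie in $E$. The uniqueness in Lemma 4 shows that the union in (2) is disjoint. It also shows that a word in one of the products determines the position of the displayed letter $a$.

Both $Q/\theta$ and $E_B$ have fewer than $n$ states. Apply the induction hypothesis to their languages in (2) and distribute the products over the unions. The resulting monomials are unambiguous and pairwise disjoint. Their degree is at most
$$(|Q/\theta|-1)+1+(|E|-1)\leq n-1.\qquad\square$$

*Proof (Theorem 1):* "1 ⇒ 2" is Lemma 5.

"2 ⇒ 3": The word $w$ lies in an unambiguous monomial $P\subseteq L_Q(p,p\cdot w)$ of degree at most $n-1$. Let $X$ be its set of markers. All $X$-subwords of $w$ lie in $P$, and Lemma 2 supplies the rankers.

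"3 ⇒ 4": Take the union of the sets $X$ for the $n$ states.

"4 ⇒ 1": Let $x$ be a factor of an idempotent $e$. Choose a word $u=u_1vu_2$ which induces $e$ and in which $v$ induces $x$. Apply 4 to $w=u^{n(n-1)+3}$. Some copy of $u$ other than the first and the last contains no position of $X$. Deleting $u_1$ and $u_2$ from this copy gives an $X$-subword which induces $exe$. Hence $exe=e$. □

**Corollary 1** *Every element of a transformation monoid in $\mathbf{DA}$ on $n$ points is a product of at most $n(n-1)$ elements of any generating set. If DFAs with $n_1,\dots,n_k$ states and transition monoids in $\mathbf{DA}$ accept a common word, then they accept one of length at most $\sum_i(n_i-1)$.*

*Proof:* For the first claim, regard the generators as letters and keep only the positions given by condition 4 of Theorem 1. For the second, apply condition 3 to the common word and the initial state of each DFA, and keep the union of the $k$ sets of positions. □

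*Proof (Theorem 2):* An NP algorithm guesses a word within the length bound of Corollary 1 and evaluates it. The remaining statements are the results of [4] recalled in Section 2.2. □

**Example 3** The second bound of Corollary 1 is attained if the $i$-th DFA asks for at least $n_i-1$ occurrences of its own letter $a_i$.

The first bound is optimal up to a constant factor. On $\{1,\dots,n\}$, let $t_i$ map $i$ to $i+1$ and fix all other points, for $1\leq i<n$. No point is ever decreased, so every factor of an idempotent $e$ fixes the image of $e$ pointwise. Thus the generated monoid is in $\mathbf{DA}$.

Let $h=\lfloor n/2\rfloor$. The word $(t_{n-1}\cdots t_1)^h$ maps $i$ to $i+h$ for all $i\leq n-h$. Along any word inducing this map, these $n-h$ points stay distinct. Each letter therefore moves at most one of them, by one step. Such a word has length at least $h(n-h)=\lfloor n^2/4\rfloor$. ◊

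A regular language is definable in $\mathrm{FO}^2$ if and only if its minimal DFA has its transition monoid in $\mathbf{DA}$ [18]. We thus obtain a quantitative form of Schützenberger's theorem [13], which is optimal by Example 1.

**Corollary 2** *An $\mathrm{FO}^2$-definable language accepted by a DFA with $n$ states is a finite disjoint union of unambiguous monomials of degree at most $n-1$.*

## 5 The Variety $\mathbf{DO}$

In the presence of groups, short words need not exist, since a single permutation can have superpolynomial order. We therefore compress the intervals between the cuts.

A *straight-line program* (SLP) is a sequence of rules $X_i\to\varepsilon$, $X_i\to a$, or $X_i\to X_jX_k$ with $j,k<i$. It produces the word derived from its last variable, and its *size* is the number of rules. The map induced by this word can be computed in polynomial time, one rule after another.

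**Theorem 3** *Let $Q$ have $n\geq2$ states and let $M(Q)\in\mathbf{DO}$. Every element of $M(Q)$ is induced by a word with an SLP of size $O(n^5\log^3n)$. In particular, $\mathrm{Memb}(\mathbf{DO})$ is in* NP, *and $\mathrm{DfaIsect}(\mathbf V)$ is* NP*-complete for every non-trivial variety $\mathbf V\subseteq\mathbf{DO}$.*

We call $u'$ a *substitute* for $u$ in $Q$ if $\mathrm{alph}(u')\subseteq\mathrm{alph}(u)$ and the two words act identically on every permutation automaton which is a divisor of $Q$ and whose alphabet contains $\mathrm{alph}(u)$. The definition gives two properties.

- (S1) A substitute for $u$ in $Q$ is a substitute for $u$ in every divisor of $Q$ whose alphabet contains $\mathrm{alph}(u)$.
- (S2) Every word is a substitute for itself. If $u'$ and $v'$ are substitutes for $u$ and $v$, then $u'v'$ is a substitute for $uv$.

A set $X$ of $m$ positions determines a factorization $w=w_0a_1w_1\cdots a_mw_m$. An *$X$-variant* of $w$ in $Q$ is a word $w_0'a_1w_1'\cdots a_mw_m'$ in which each $w_i'$ is a substitute for $w_i$. By (S2), every $X$-variant of $w$ is a substitute for $w$, and it is a $Y$-variant for each $Y\subseteq X$.

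**Lemma 6** *Let $M(Q)\in\mathbf{DO}$. For every state $p$ and word $w$ there is a set $X$ of fewer than $|Q|$ positions such that $p\cdot w'=p\cdot w$ for all $X$-variants $w'$ of $w$.*

*Proof:* We use induction on $n=|Q|$. For $n=1$ take $X=\emptyset$. Let $n\geq2$ and apply Proposition 1. By (S1), the conclusion for a divisor of $Q$ also covers variants formed in $Q$. If $p\cdot w\notin N$, then the set for $Q/\theta$, $[p]$, and $w$ suffices.

Suppose $p\cdot w\in N$. In the first case of Lemma 4, put $v=w$ and $s=p$. In the second case, take the factorization $w=uav$ and put $s=p\cdot ua$. In both cases $s\in N$ and $v\in B^*$. We first find a set $Z$ of at most $n-|Q/\theta|-1$ positions of $v$ such that $s\cdot v'=s\cdot v$ for all $Z$-variants $v'$.

In case (A), apply the induction hypothesis to $(E_i)_B$, where $s\in E_i$. The bound follows from $|E_i|\leq n-|Q/\theta|$.

In case (B), apply it to $N_B/\theta$ and $[s]$. The bound follows from $|N/\theta|\leq n-|Q/\theta|$. For every $Z$-variant $v'$ we obtain $(s\cdot v',s\cdot v)\in\theta$. Since $v'$ is a substitute for $v$ and $N_B/\rho$ is a permutation automaton, we also have $(s\cdot v',s\cdot v)\in\rho$. As $\theta\cap\rho$ is the identity, $s\cdot v'=s\cdot v$.

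In the first case of Lemma 4 we can now take $X=Z$. In the second case, the induction hypothesis for $Q/\theta$, $[p]$, and $u$ gives a set $Y$ of at most $|Q/\theta|-1$ positions of $u$. Let $X$ consist of $Y$, the position of $a$, and $Z$, all regarded as positions of $w$. Then $|X|\leq n-1$. An $X$-variant has the form $u'av'$, where $[p\cdot u']=[p\cdot u]$ and $v'$ is a $Z$-variant of $v$. By Lemma 4,
$$p\cdot u'av'=s\cdot v'=s\cdot v=p\cdot w.\qquad\square$$

We need the Reachability Lemma of Babai and Szemerédi [3]. It states that, for any generating set of a finite group $G$, each element of $G$ occurs in a sequence of length $O((1+\log|G|)^2)$ whose terms are generators, inverses of earlier terms, or products of two earlier terms.

**Lemma 7** *Let $Q$ have $n\geq2$ states and let $M(Q)\in\mathbf{DO}$. Every word has a substitute with an SLP of size $O(n^3\log^3n)$.*

*Proof:* The claim is clear for the empty word. Let $u\neq\varepsilon$ and $B=\mathrm{alph}(u)$. Let $z$ be a positive power of $u$ which induces an idempotent $e$. By Lemma 1, sending $x\in B^*$ to the map induced by $zxz$ is a morphism $h\colon B^*\to G_e$. Its image $G$ is a group generated by $h(B)$. It acts faithfully on $Q\cdot e$, so $|G|\leq n!$.

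Apply the Reachability Lemma to $h(u)$. Replace each inversion by raising to the power $|G|-1$ through repeated squaring. This yields an SLP of the stated size for a word $u'\in B^*$ with $h(u')=h(u)$.

The words $zu'z$ and $zuz$ act identically on $Q$, and hence on every divisor whose alphabet contains $B$. If this divisor is a permutation automaton, then $z$ acts on it as an idempotent permutation, that is, as the identity. Thus $u'$ is a substitute for $u$. □

*Proof (Theorem 3):* Let $w$ induce the given element. Let $X$ be the union of the sets from Lemma 6 for all $n$ states, so that $|X|\leq n(n-1)$. Every $X$-variant of $w$ is a variant for each of these $n$ sets. It therefore induces the same map as $w$. Replace each of the $|X|+1$ intervals by a substitute from Lemma 7. The resulting word has an SLP of size $O(n^5\log^3n)$.

An NP algorithm for membership guesses such an SLP and evaluates it. For intersection, we apply the bound to the disjoint union of the DFAs. Its transition monoid embeds into the product of their transition monoids and hence lies in $\mathbf{DO}$. NP-hardness is from [7]. □

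## 6 The Variety $\mathbf{DS}$

In $\mathbf{DS}$, a group can count events which depend on the state of an aperiodic automaton. We show that this suffices to simulate polynomial space.

**Theorem 4** *Let $\mathbf V$ be a variety which contains all monoids of $\mathbf{DS}$ whose subgroups are abelian. Then $\mathrm{Memb}(\mathbf V)$, $\mathrm{DfaIsect}(\mathbf V)$, and $\mathrm{MonIsect}(\mathbf V)$ are* PSPACE*-complete.*

We count the errors of a computation modulo several small primes. This is a classical way to obtain an exponentially large modulus, see [16]. The count detects errors only if their number is below the modulus, so we must also bound the length of the computation. Exponentially long, recursively built words serve as a clock in [10]. Here the clock is itself enforced by modular counting, one level at a time.

A *register system* over a finite set $\Sigma$ consists of registers $1,\dots,s$, initial and final contents $\alpha,\beta\in\Sigma^s$, and a set $I$ of instructions. An instruction is a list of updates $(j\colon\sigma\to\sigma')$ for distinct registers $j$. It is *enabled* if each listed register contains the corresponding $\sigma$, and it writes the values $\sigma'$. A *solution* is a sequence of instructions which leads from $\alpha$ to $\beta$, each being enabled when executed.

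For a suitable fixed $\Sigma$ with $|\Sigma|\geq2$, solvability is PSPACE-hard. To see this, fix a polynomial-space one-tape Turing machine for a PSPACE-complete language. We may assume that it moves its head in every step, and that it erases the tape and returns to the first cell before accepting. Register $j$ stores the $j$-th tape symbol, together with the state if the head is there. Each step of the machine is then an instruction on two adjacent registers.

Fix a register system and put $k=\lceil s\log_2|\Sigma|\rceil$. A shortest solution does not repeat a content, so its length is at most $2^k$. Let $\Gamma=I\cup\{c_1,\dots,c_k\}$. Instructions have *level* $0$, and the new letter $c_i$ has level $i$. We define *base automata* over $\Gamma$, in which some transitions are *faults*.

- For $1\leq j\leq s$, the automaton $R_j$ has state set $\Sigma$, initial state $\alpha_j$, and final state $\beta_j$. An instruction with an update $(j\colon\sigma\to\sigma')$ maps all states to $\sigma'$. Such a transition is a fault unless it starts in $\sigma$. All other letters act as the identity, without faults.
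- For $0\leq i\leq k$, the automaton $Z_i$ has states $0,1,2$, all final, and initial state $0$. A letter of level $i$ maps $0\mapsto1$, $1\mapsto2$, and $2\mapsto2$. Letters of higher level map all states to $0$, and letters of lower level act as the identity. The faults are the transitions from $1$ to $2$.

Let $\Pi$ be the set of the first $k+1$ primes. These primes are polynomially bounded in $k$, and their product exceeds $2^k$. We call $w\in\Gamma^*$ *good* if, in every base automaton, the run on $w$ ends in a final state and its number of faults is divisible by every $\pi\in\Pi$.

**Lemma 8** *The register system has a solution if and only if there is a good word.*

*Proof:* Suppose there is a solution, and take one of length at most $2^k$. Consider the Zimin words $z_0=\varepsilon$ and $z_i=z_{i-1}c_iz_{i-1}$. There are $2^k$ places before, between, and after the letters of $z_k$. Insert the instructions of the solution in order, at most one in each place. In the resulting word, any two letters of the same level are separated by a letter of higher level. Hence no $Z_i$ makes a fault. Each $R_j$ follows register $j$ without faults and ends in $\beta_j$. The word is good.

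Conversely, let $w$ be good. If a base automaton makes at most $2^k$ faults on $w$, then it makes none. We show by downward induction on $i$ that $w$ has at most $2^{k-i}$ letters of level $i$.

By the induction hypothesis, at most $2^{k-i}-1$ letters have level greater than $i$; for $i=k$ this is trivial. These letters cut $w$ into at most $2^{k-i}$ blocks. The automaton $Z_i$ enters each block in state $0$. It makes exactly one fault in a block with two or more letters of level $i$, and no fault in any other block. So it makes at most $2^{k-i}$ faults, and therefore none. Each block thus has at most one letter of level $i$, which completes the induction.

For $i=0$ we see that $w$ contains at most $2^k$ instructions. Hence each $R_j$ makes at most $2^k$ faults, and therefore none. The instructions of $w$ form a solution. □

For a base automaton $S$ and $\pi\in\Pi$, we define an automaton $S_\pi$ over $\Gamma\cup\{\triangleright,\triangleleft\}$. Its states are the pairs in $S\times\mathbb Z/\pi\mathbb Z$, a state $\iota$, and two sinks $\mathit{yes}$ and $\mathit{no}$ which are fixed by all letters. The other transitions are as follows.

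- A letter $a\in\Gamma$ fixes $\iota$. It maps $(t,d)$ to $(t\cdot a,d+1)$ if the $a$-transition from $t$ is a fault, and to $(t\cdot a,d)$ otherwise.
- The letter $\triangleright$ maps $\iota$ to $(t_0,0)$, where $t_0$ is the initial state of $S$. It maps all pairs to $\mathit{no}$.
- The letter $\triangleleft$ maps $(t,0)$ to $\mathit{yes}$ if $t$ is final. It maps $\iota$ and all other pairs to $\mathit{no}$.

We refer to $\triangleright$ and $\triangleleft$ as *delimiters*.

**Lemma 9** *The monoid $M(S_\pi)$ lies in $\mathbf{DS}$, its subgroups are abelian, and its size is polynomial in $\pi$.*

*Proof:* Let $x$ be a factor of an idempotent $e$. Choose a word $w=u_1vu_2$ which induces $e$ and in which $v$ induces $x$. There are three cases.

If $w$ contains a delimiter, then $w^2$ maps every state to a sink. Hence so does $e$, and $exe=e$.

If $w\in\Gamma^*$ and all its letters act as the identity on $S$, then these letters cause no faults. Thus $e$ and $x$ are both the identity.

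Otherwise $w\in\Gamma^*$ contains a letter which is constant on $S$, or $S=Z_i$ and $w$ contains a letter of level $i$. In either case $w^2$ is constant on $S$, say with value $t$. The image of $e$ consists of $\iota$, the sinks, and $\{t\}\times\mathbb Z/\pi\mathbb Z$. On this image, $exe$ fixes $\iota$ and the sinks and acts on the pairs by a translation. Therefore $(exe)^\pi=e$.

This proves $M(S_\pi)\in\mathbf{DS}$. Every $g\in G_e$ is a factor of $e$ and satisfies $g=ege$. The three cases therefore also show that $G_e$ is trivial or a group of translations, and hence abelian.

The map induced by a word over $\Gamma$ is determined by the images of the pairs $(t,0)$. So there are at most $K=(|S|\pi)^{|S|}$ such maps. Words with exactly one delimiter induce at most $2K^2$ maps. For a word with two or more delimiters, the prefix ending with the first delimiter determines the images of all pairs, and $\iota$ is sent to one of the two sinks. This gives at most $4K$ further maps. Since $|S|\leq\max\{3,|\Sigma|\}$ is bounded by a constant, the total is polynomial in $\pi$. □

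*Proof (Theorem 4):* Given a register system, we construct all automata $S_\pi$ in polynomial time. By Lemma 9 their transition monoids lie in $\mathbf V$, and so does that of their disjoint union.

A word leads from $\iota$ to $\mathit{yes}$ in every $S_\pi$ if and only if it has the form $u\triangleright w\triangleleft v$, where $u\in\Gamma^*$, the word $w\in\Gamma^*$ is good, and $v$ is arbitrary. By Lemma 8, such a word exists if and only if the system has a solution. Thus $\mathrm{DfaIsect}(\mathbf V)$ is PSPACE-hard.

By Lemma 9, we can compute the multiplication tables of all $M(S_\pi)$ in polynomial time by closing the generators under composition. As accepting set we take the maps which send $\iota$ to $\mathit{yes}$. Thus $\mathrm{MonIsect}(\mathbf V)$ is PSPACE-hard.

Finally, define a map $f$ on the disjoint union. In each $S_\pi$, it sends $\iota$ to $\mathit{yes}$, sends all pairs to $\mathit{no}$, and fixes the sinks. If $w$ is good, then $\triangleright w\triangleleft$ induces $f$. Conversely, a word inducing $f$ leads from $\iota$ to $\mathit{yes}$ in every $S_\pi$. Thus $\mathrm{Memb}(\mathbf V)$ is PSPACE-hard. □

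**Corollary 3** *The conjecture of [7] that $\mathrm{MonIsect}(\mathbf{DS})$ is in* NP *holds if and only if* $\mathrm{NP}=\mathrm{PSPACE}$.

## 7 Conclusion

We have shown that a minimal congruence of an automaton in $\mathbf{DO}$ determines a unique cut of the input, and that the states can be divided between the two sides of this cut. Hence a run of an $n$-state automaton needs at most $n-1$ cuts. For $\mathbf{DA}$ the intervals between the cuts can be deleted, and for $\mathbf{DO}$ they can be compressed. For $\mathbf{DS}$ there are no efficiently verifiable witnesses of polynomial size unless $\mathrm{NP}=\mathrm{PSPACE}$. The table collects the results, where NP-hardness is from [4, 7].

| Variety | Witness for membership | Memb | DfaIsect | |
|---|---|---|---|---|
| $\mathbf{DA}$ | word of length at most $n(n-1)$ | NP-complete | NP-complete | Thms. 1, 2 |
| $\mathbf{DO}$ | SLP of size $O(n^5\log^3n)$ | NP-complete | NP-complete | Thm. 3 |
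| $\mathbf{DS}$ | | PSPACE-complete | PSPACE-complete | Thm. 4 |

### Open Problems

The boundary between NP and PSPACE is now known for all varieties of aperiodic monoids. In the presence of groups it runs through $\mathbf{DS}$, and we do not know its exact course. The proof of Theorem 4 uses unboundedly many primes, so it says nothing about subvarieties of $\mathbf{DS}$ whose groups have bounded exponent.

For transformation monoids in $\mathbf{DA}$ on $n$ points, the worst-case length of a shortest product lies between $\lfloor n^2/4\rfloor$ and $n(n-1)$. Its exact value remains to be determined.
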